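\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\nca}{\operatorname{nca}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large Short proofs of near-optimal bounds\\
for nearest common ancestor labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
An NCA labeling scheme names the nodes of a rooted tree with binary strings in
such a way that the names of two nodes determine the name of their nearest
common ancestor.

Alstrup, Halvorsen and Larsen (SODA'14) proved that the optimal label size for
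trees with $n$ nodes lies between $1.008\log n-O(1)$ and
$2.772\log n+O(1)$.\footnote{We write $\log$ for $\log_2$.} We give short,
self-contained proofs of both bounds.

For the lower bound, a single geometric series shows that two random trees share
few labels. This replaces the construction of a code in edit distance, and it
raises the bound to $1.05\log n-9$. For the upper bound, we define a universal
tree by a single recursion and embed every tree in it by an induction that looks
only at the children of the root. No path decomposition, separator or encoding of
lists is needed.
\end{abstract}

\section{Introduction}

A \emph{labeling scheme} stores a tree in distributed form: each node receives a
binary string, its \emph{label}, and a query about two nodes has to be answered
from their two labels. In a \emph{nearest common ancestor} (NCA) labeling scheme,
the answer is the label of the NCA of the two nodes. The cost of a scheme is the
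length of its longest label.

The main theorem of Alstrup, Halvorsen and Larsen~\cite{AHL14} has two parts.
First, any scheme for a family that includes the so-called 3-2 trees with at most
$N$ nodes needs labels of size $1.008\log N-318$, provided that
$N\geq 2\cdot 3^{240}$. Second, there is a scheme for all rooted trees that labels
a tree with $n$ nodes using at most
$\ceil{(1+\log(2+\sqrt2))\floor{\log n}}\leq 2.772\log n+1$ bits per node. The
first part shows that NCA queries are harder than ancestor queries, for which
$\log n+O(\log\log n)$ bits suffice~\cite{FK10}.

We prove both parts from scratch, with two short lemmas for each.
Theorem~\ref{theo:lower} gives the lower bound for the same families of trees, in
the stronger form $1.05\log N-9$. Theorem~\ref{theo:upper} gives the upper bound
exactly as stated above.

\subsection{Variations and related work.}

The only earlier proof of a $(1+\Omega(1))\log n$ lower bound that we know of is
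the one in~\cite{AHL14}, and we know of no earlier improvement of its constant.
From that proof we take the 3-2 trees and the insight that two of them can share
many labels only if their degree sequences are similar; our
Lemma~\ref{lemm:shared} is a two-tree version of~\cite[Lemma~3.2]{AHL14}. The
original argument goes on to estimate the size of balls in the Levenshtein metric,
to pack a code greedily, and to select a subfamily of codewords whose trees have
mostly private labels. We omit these steps. It is enough that two trees share few
labels \emph{on average}, and this follows by summing over all alignments at once.
The summation is in the spirit of the counting bound of Chv\'atal and
Sankoff~\cite{CS75} for common subsequences of random strings.

Labels of size $O(\log n)$ were first obtained by Alstrup, Gavoille, Kaplan and
Rauhe~\cite{AGKR04}. Their scheme and that of~\cite{AHL14} decompose the tree into
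heavy paths, assign sub-labels along and between the paths, and encode lists of
sub-labels. Gawrychowski and {\L}opusza\'nski~\cite{GL17} and, independently,
Kuhn, Panagiotou and Su~\cite{KPS17} simplified this by embedding all trees in one
universal tree, and they reduced the label size to $2.318\log n$. We adopt their
point of view. The construction in~\cite{GL17} uses a parametrized heavy path
decomposition together with a lemma of Hrube\v{s}, Wigderson and
Yehudayoff~\cite{HWY10} on dominating sequences. The one in~\cite{KPS17} uses two
separator lemmas and a second family of universal trees with a marked leaf. Our
construction needs none of these tools, but it reaches only the constant $2.772$
of~\cite{AHL14}, not $2.318$.

Three ingredients of our upper bound have been used before. The ruler-like pattern
of subtree sizes along a path occurs in~\cite{HWY10,GL17}. Bounding the $j$th
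largest subtree by a $1/j$ fraction of the total is standard and is used
in~\cite{GL17,KPS17}. Representing an interval by its integer with the most
trailing zeros is a device from the NCA algorithm of Schieber and
Vishkin~\cite{SV88}.

One may also ask for fast decoding or restrict the shape of the trees, and
\cite{AHL14,GL17,KPS17} contain results of both kinds. We do not consider these
variations. Like the $2.772\log n+1$ scheme of~\cite{AHL14}, ours comes with no
bound on the running time.

\section{Preliminaries}

All trees are finite and rooted, and $|T|$ is the number of nodes of $T$. A node
counts as an ancestor of itself, and it lies \emph{below} each of its ancestors.
The \emph{subtree} of a node consists of all nodes below it. The NCA of a nonempty
set of nodes is their deepest common ancestor. For two nodes it is written
$\nca(u,v)$, and for larger sets it is obtained by applying $\nca$ repeatedly.

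An \emph{NCA labeling scheme} for a family $\TTT$ of trees has two components. The
\emph{encoder} gives the nodes $v$ of each $T\in\TTT$ pairwise distinct binary
strings $l(v)$. The \emph{decoder} is one function, the same for all $T\in\TTT$,
that maps $(l(u),l(v))$ to $l(\nca(u,v))$ whenever $u$ and $v$ are nodes of the
same tree. The \emph{size} of a label is its number of bits.

An \emph{embedding} of a tree $T$ in a tree $U$ is an injective map $f$ from the
nodes of $T$ to the nodes of $U$ with $f(\nca(u,v))=\nca(f(u),f(v))$ for all
$u,v$. The root need not be mapped to the root, and the empty tree embeds in every
tree. If the subtrees of the children of the root of $T$ embed in the subtrees of
distinct children of a node $z$ of $U$, then sending the root of $T$ to $z$
completes an embedding of $T$.

\section{Lower bound}

We first bound the number of labels shared by two trees in terms of an alignment
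of their degree sequences. Summing over all alignments then shows that two random
3-2 trees share few labels, and the Cauchy--Schwarz inequality turns this into a
lower bound on the number of labels in use.

\subsection{Alignments and shared labels.}

For a sequence $x=(x_1,\dots,x_m)$ over $\{2,3\}$, let $T(x)$ be the tree of depth
$m$ in which every node at depth $i-1$ has $x_i$ children. The empty sequence
gives a single node.

A \emph{column} is a pair $\binom ab$ with $a,b\in\{2,3,-\}$, not both equal to
the gap symbol~$-$. There are eight columns. The \emph{value} of a column is $1$
if it contains a gap and $\min(a,b)$ otherwise. An \emph{alignment} $A$ is any
finite sequence of columns, and $\val(A)$ is the product of their values. We call
$A$ an alignment \emph{of $x$ and $y$} if, after deleting the gaps, its top row is
$x$ and its bottom row is $y$. For instance,
$\binom2-\binom33\binom23\binom32\binom-2$ is an alignment of $(2,3,2,3)$ and
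$(3,3,2,2)$ with value $12$.

\begin{lemma}\label{lemm:shared}
Consider two trees labeled by the same NCA labeling scheme, a node $u$ of the
first with subtree $T(x)$, and a node $v$ of the second with subtree $T(y)$. Let
$S$ be a set of labels, each of which occurs both on a leaf below $u$ and on a
leaf below $v$. Then $x$ and $y$ have an alignment of value at least $|S|$.
\end{lemma}

\begin{proof}
We use induction on the total length of $x$ and $y$. If $|S|\leq1$, any alignment
will do. Otherwise $x$ and $y$ are nonempty; let $a$ and $b$ be their first
entries. If all of $S$ lies below one child of $u$, apply the induction hypothesis
to this child and $v$, and prepend the column $\binom a-$. If all of $S$ lies
below one child of $v$, proceed symmetrically with $\binom-b$.

In the remaining case, the NCA of the leaves labeled by $S$ is $u$ in the first
tree and $v$ in the second. Its label can be computed from $S$ by repeated use of
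the decoder, so $l(u)=l(v)$. Two labels of $S$ lie below different children of $u$
exactly when the decoder maps them to $l(u)$, and the same holds for $v$. Hence
the children of $u$ and the children of $v$ partition $S$ in the same way, into at
most $\min(a,b)$ classes. A largest class has at least $|S|/\min(a,b)$ elements,
and it lies below one child of $u$ and one child of $v$. Apply the induction
hypothesis to this class and these two children, and prepend $\binom ab$.
\end{proof}

\subsection{Random 3-2 trees and a lower bound.}

Let $\Sigma_k$ be the set of sequences consisting of $k$ twos and $k$ threes, so
that $|\Sigma_k|=\binom{2k}{k}\geq 4^k/(2k+1)$. Following~\cite{AHL14}, we call
$T(x)$ a \emph{3-2 tree} when $x\in\Sigma_k$ for some $k$. Such a tree has $6^k$
leaves, and it has fewer than $2\cdot6^k$ nodes because each level is at least
twice as large as the one above it. Given a scheme that labels $T(x)$, we write
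$L_x$ for the set of labels on its leaves.

\begin{lemma}\label{lemm:average}
Suppose that an NCA labeling scheme labels $T(x)$ for every $x\in\Sigma_k$. If $x$
and $y$ are drawn independently and uniformly from $\Sigma_k$, then
\[
\E\,|L_x\cap L_y|\leq 2\,(2k+1)^{1/4}\,30^{k/2}.
\]
\end{lemma}

\begin{proof}
Put $w(2)=1/30$, $w(3)=1/120$ and $w(-)=1$. Let the \emph{weight} of a column
$\binom ab$ be $w(a)w(b)$ times the eighth power of its value, and let the weight
of an alignment be the product of the weights of its columns. The weights of the
eight columns add up to
\[
\rho=\frac{2^8}{30^2}+2\cdot\frac{2^8}{30\cdot120}+\frac{3^8}{120^2}
+2\Bigl(\frac1{30}+\frac1{120}\Bigr)=\frac{13905}{14400}<\frac{29}{30}.
\]
The total weight of all alignments, of all lengths, is therefore
$\sum_{t\geq0}\rho^t<30$.

An alignment $A$ of two sequences from $\Sigma_k$ contains $2k$ twos and $2k$
threes, so its weight is $\val(A)^8/3600^{2k}$. By Lemma~\ref{lemm:shared}, each
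pair $(x,y)$ has an alignment of value at least $|L_x\cap L_y|$, and an alignment
belongs to only one pair. Thus
\[
\sum_{x,y\in\Sigma_k}|L_x\cap L_y|^8\leq 30\cdot3600^{2k}.
\]
Dividing by $|\Sigma_k|^2\geq 4^{2k}/(2k+1)^2$ and using Jensen's inequality, we
get
\[
\bigl(\E\,|L_x\cap L_y|\bigr)^8\leq\E\bigl[|L_x\cap L_y|^8\bigr]
\leq30\,(2k+1)^2\,30^{4k}.
\]
Now take eighth roots.
\end{proof}

The point of the lemma is that $\sqrt{30}<6$, so the two trees share only a
polynomially small fraction of their $6^k$ leaf labels on average. The eighth
power serves to make gaps and mismatches expensive enough for the series to
converge.

\begin{theorem}\label{theo:lower}
Let $N\geq12$, and let $\TTT$ be a family that includes every 3-2 tree with at
most $N$ nodes. Every NCA labeling scheme for $\TTT$ gives some node of one of
these trees a label of size at least $1.05\log N-9$.
\end{theorem}

\begin{proof}
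Let $k$ be the largest integer with $2\cdot6^k\leq N$. Then $6^k>N/12$, and $T(x)$
has at most $N$ nodes for every $x\in\Sigma_k$. Let $K$ be the number of labels in
$\bigcup_{x\in\Sigma_k}L_x$, and for each such label $s$ let $p_s$ be the
probability that $s\in L_x$ for a uniformly random $x\in\Sigma_k$. Then
$\sum_sp_s=6^k$ and $\sum_sp_s^2=\E\,|L_x\cap L_y|$. The Cauchy--Schwarz
inequality and Lemma~\ref{lemm:average} give
\[
K\geq\frac{(\sum_sp_s)^2}{\sum_sp_s^2}
\geq\frac{(36/\sqrt{30})^k}{2\,(2k+1)^{1/4}}\geq\frac{6^{1.05k}}{10}.
\]
The last step uses $36/\sqrt{30}>6.57>1.001\cdot6^{1.05}$ and
$2k+1\leq5^4(1+0.004k)\leq(5\cdot1.001^k)^4$. If the longest of these labels has
size $L$, then $K<2^{L+1}$, and so
\[
L>1.05\log(N/12)-\log20>1.05\log N-9.\qedhere
\]
\end{proof}

\section{Upper bound}

We construct an increasing sequence of trees $U_1,U_2,\dots$ such that every tree
with $n$ nodes embeds in $U_n$. After bounding the size of $U_n$, we label each
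node by the number of its image.

\subsection{A universal tree.}

For a positive integer $i$, let $\nu(i)$ be the largest $e$ such that $2^e$
divides $i$. Let $U_0$ be the empty tree. For $i\geq1$, the tree $U_i$ consists of
a root with the following subtrees attached to it, empty ones being ignored:
\begin{itemize}
\item one copy of $U_{i-1}$, the \emph{main subtree};
\item for each $d=0,\dots,\nu(i)$, exactly $2^d$ \emph{side subtrees of type $d$},
each a copy of $U_{m-1}$, where $m=\min\bigl(i,\,2^{\nu(i)+1-d}\bigr)$.
\end{itemize}
For example, $U_1$ is a single node, $U_2$ is a root with four leaves, and $U_3$
is a root with subtrees $U_2$ and $U_1$. We identify $U_{i-1}$ with the main
subtree of $U_i$. Then $U_i$ is a subtree of $U_n$ whenever $i\leq n$.

\begin{lemma}\label{lemm:embed}
Every tree with at most $n$ nodes embeds in $U_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $T$ be a nonempty tree with at most $n$ nodes, and
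let $T_0,T_1,\dots$ be the subtrees of the children of its root, with sizes
$s_0\geq s_1\geq\cdots$. If there are no children, let $T_0$ be empty. Choose
$i\in\{s_0+1,\dots,n\}$ with $\nu(i)$ as large as possible. None of these $n-s_0$
consecutive integers is divisible by $2^{\nu(i)+1}$, so $n-s_0<2^{\nu(i)+1}$.

We send the root of $T$ to the root of $U_i$. Since $s_0<i$, the tree $T_0$ embeds
in the main subtree of $U_i$ by induction. Now consider $T_j$ with $j\geq1$, and
let $d=\floor{\log j}$. Then
\[
2^ds_j\leq s_1+\dots+s_j<n-s_0<2^{\nu(i)+1}.
\]
Hence $d\leq\nu(i)$ and $s_j<2^{\nu(i)+1-d}$. We also have $s_j\leq s_0<i$, so by
induction $T_j$ embeds in a side subtree of type $d$. At most $2^d$ indices $j$
give the same $d$, so each $T_j$ can be given a side subtree of its own. Thus $T$
embeds in $U_i$, and therefore in $U_n$.
\end{proof}

\begin{lemma}\label{lemm:size}
Let $\lambda=4+2\sqrt2$. Then $|U_{2^k-1}|\leq\lambda^k/4$ for every $k\geq1$.
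\end{lemma}

\begin{proof}
Write $u_k=|U_{2^k-1}|$, so that $u_0=0$. The tree $U_{2^k-1}$ consists of the
roots of $U_1,\dots,U_{2^k-1}$ together with their side subtrees. For $0\leq e<k$,
exactly $2^{k-1-e}$ of the indices $i<2^k$ have $\nu(i)=e$. A side subtree of type
$d$ at such an index has $u_{e+1-d}$ nodes, except when $i=2^e$ and $d=0$, where
the minimum in the definition reduces this to $u_e$. Therefore
\[
u_k=2^k-1+\sum_{0\leq d\leq e<k}2^{k-1-e+d}\,u_{e+1-d}
-\sum_{0\leq e<k}(u_{e+1}-u_e).
\]
For each $t=0,\dots,k-1$, the first sum has $t+1$ terms with $k-1-e+d=t$, and each
of them equals $2^tu_{k-t}$. The second sum telescopes to $u_k$ and cancels the
term with $t=0$. This leaves
\[
u_k=2^k-1+\sum_{t=1}^{k-1}(t+1)2^t\,u_{k-t}.
\]
We have $2^k-1\leq(k+1)2^k/4$, with equality for $k=1,2$ and trivially for
$k\geq3$. Since $1-2/\lambda=1/\sqrt2$, induction on $k$ gives
\[
u_k\leq\frac14\sum_{t=1}^{k}(t+1)2^t\lambda^{k-t}
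\leq\frac{\lambda^k}{4}\Bigl(\frac1{(1-2/\lambda)^2}-1\Bigr)
=\frac{\lambda^k}4.\qedhere
\]
\end{proof}

\subsection{An NCA labeling scheme.}

\begin{theorem}\label{theo:upper}
The family of all rooted trees has an NCA labeling scheme in which every label in
a tree with $n$ nodes has size at most
$\ceil{(1+\log(2+\sqrt2))\floor{\log n}}\leq2.772\log n+1$.
\end{theorem}

\begin{proof}
Number the nodes of $U_1\subset U_2\subset\cdots$ once and for all so that, for
every $n$, the nodes of $U_n$ have the numbers $1,\dots,|U_n|$. (Use postorder,
visiting the main subtree first.) The \emph{name} of node number $m$ is the binary
expansion of $m$ without its leading $1$. Names are distinct, and this one has
size $\floor{\log m}$.

The encoder embeds a given tree with $n$ nodes in $U_n$ by Lemma~\ref{lemm:embed}
and labels each node with the name of its image. The decoder takes any $U_i$ that
contains the two named nodes and returns the name of their NCA. The result does
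not depend on $i$, so the decoder need not know $n$, and it is correct because
embeddings preserve NCAs.

Finally, let $r=\floor{\log n}$. Since $n\leq2^{r+1}-1$, Lemma~\ref{lemm:size}
gives $|U_n|\leq\lambda^{r+1}/4<2\lambda^r$. The size of a label is thus an
integer smaller than $1+r\log\lambda$, and so it is at most
$\ceil{r\log\lambda}$. As $\log\lambda=1+\log(2+\sqrt2)<2.772$, the theorem
follows.
\end{proof}

\end{document}
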